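\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\cip}{\perp\!\!\!\perp}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\medskip\noindent}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large\bf Instrumental variables estimation with competing risk data: how strong must the instrument be?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Instrumental variables allow exposure effects on cause-specific hazards to be estimated despite unmeasured confounding. Martinussen and Vansteelandt (2018) obtained a Gaussian limit for such an estimator under a strong relevance condition. We replace that condition by sharp ones. For a fixed distribution, a recursive closed-form estimator is asymptotically Gaussian whenever, at every time, the instrument predicts the exposure among those who would be event-free without exposure. If this fails at a single time, root-$n$ estimation is impossible. When the strength $\pi$ of the instrument tends to zero, consistent estimation requires in the worst case $n\pi^4\to\infty$, rather than the familiar $n\pi^2\to\infty$. The estimator attains this threshold and the minimax rate. For a binary exposure its normal approximation is valid throughout this range; for arbitrary exposures the sharp condition is $n\pi^6\to\infty$. We also give a finite-sample confidence band that needs no relevance condition, with upper and lower bounds on its width.

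\medskip\noindent{\it Keywords:} Competing risk; Confidence band; Instrumental variable; Minimax rate; Weak instrument
\end{abstract}

\section{Introduction}

Regression estimates of exposure effects are open to doubt whenever confounders may have gone unmeasured. An instrumental variable (IV) offers a remedy, provided that it is unconfounded, acts on the outcome only through the exposure, and is relevant, that is, associated with the exposure (Hern\'an and Robins, 2006). In linear models relevance is well understood. An instrument whose covariance with the exposure is $\pi$ supports standard inference once $n\pi^2\to\infty$; see Staiger and Stock (1997) for the boundary case. With an event time the matter is less clear, because the composition of the risk set changes during follow-up.

Martinussen et al.\ (2017) introduced a recursive IV estimator for structural cumulative survival models. Martinussen and Vansteelandt (2018), henceforth MV, extended it to cause-specific hazards. Their Proposition 2 gives uniform consistency, a Gaussian limit and a consistent variance estimator. It assumes that the denominator of the recursion is bounded away from zero at all times and over a whole interval of candidate effects. Ying and Tchetgen Tchetgen (2023) treated time-varying exposures. They obtained identification when the denominator does not vanish along the true effect, and noted that ordinary relevance does not ensure this. Li, Deng and Zhang (2026) developed a competing risk version on the subdistribution scale, and Richardson et al.\ (2017) estimated complier effects with binary instrument and exposure. These results concern a fixed distribution. Bu et al.\ (2025) allowed many weak instruments with censored outcomes, for a finite-dimensional effect. To our knowledge, neither a necessary relevance condition nor a weak instrument theory is available for the model of MV.

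We provide both. First, we obtain the conclusions of MV's Proposition 2, for a modified estimator, under a relevance condition that we prove necessary. Second, we let the instrument weaken with $n$ and find the exact thresholds for consistency and for the normal approximation. Competing risks matter here: there are settings in which the effect on the all-cause hazard can be estimated consistently while neither cause-specific effect can. Third, we construct a confidence band that is valid whatever the strength of the instrument.

Several ingredients are borrowed. The model and the cause-specific moment equation are those of MV. Combining instruments in structural mean models is studied by Clarke, Palmer and Windmeijer (2015), and the use of infinitely many instruments to preserve identification by Dom\'inguez and Lobato (2004) and Escanciano (2018). The band inverts a test, as in Anderson and Rubin (1949) and Stock and Wright (2000). The lower bounds use two-point arguments of the kind found in Brown and Low (1996) and Low (1997).

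Section 2 describes the model and the estimator, and Section 3 their large sample theory. The band and the lower bounds are in Section 4. Section 5 discusses limitations, and the longer proofs are collected in the Appendix.

\section{Model specification and estimation}

Write $\tilde T$ for the event time, $\tilde\delta\in\{1,2\}$ for its cause, $X$ for the exposure, $G$ for the instrument and $L$ for baseline covariates. Let $(\tilde T^0,\delta^0)$ be the outcome under zero exposure, which equals $(\tilde T,\tilde\delta)$ when $X=0$. Given $(X,G,L)$, the two outcomes have cause-specific hazards $\lambda_j(t)$ and $\lambda_j^0(t)$. The model of MV is
\begin{equation}\label{model}
\lambda_j(t)-\lambda^0_j(t)=\beta_j(t)X,\quad j=1,2,\qquad (\tilde T^0,\delta^0)\cip G\mid L,
\end{equation}
with $\beta_j$ locally integrable. The targets are $B_j(t)=\int_0^t\beta_j(s)\,ds$. We put $B=(B_1,B_2)$ and call $H=B_1+B_2$ the all-cause effect. The censoring time satisfies
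\begin{equation}\tag{C}
C\cip(\tilde T,\tilde\delta,X,G)\mid L .
\end{equation}
We observe $n$ independent copies of $(T,\delta,X,G,L)$, where $T=\min(\tilde T,C)$ and $\delta=\tilde\delta I(\tilde T\le C)$. Put $N_j(t)=I(T\le t,\delta=j)$ and $R(t)=I(T\ge t)$, and let $\Pn$ denote the sample average. As in MV, the exposure and the time window are bounded. We scale them so that $|X|\le1$ and $t\in[0,1]$. These assumptions hold throughout.

The instrument enters through a function $Z=Z(G,L;\theta)$ with $|Z|\le 1$ and $E(Z\mid L)=0$ at the true $\theta$. It takes values in a separable Hilbert space, such as $\mathbb R^k$ or $\ell^2$, with norm $|\cdot|$. Up to scale, MV use $Z=G-E(G\mid L;\theta)$. We call $Z$ \emph{complete} if, for bounded $f(G,L)$, $E(Zf)=0$ implies $f=E(f\mid L)$ almost surely. For Euclidean $(G,L)$, a complete choice has coordinates $2^{-k}\{\phi_k-E(\phi_k\mid L)\}$, where $\phi_1,\phi_2,\dots$ are the indicators of the rectangles with rational corners. Write $\hat Z=Z(G,L;\hat\theta)$. The nuisance parameter is handled by the following condition.

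\begin{itemize}
\item[(A)] The parameter $\theta$ lies in a separable Hilbert space, and the derivative $\dot Z$ of $Z$ in $\theta$ is bounded and Lipschitz in $\theta$, uniformly in $(G,L)$. The estimator $\hat\theta$ is computed from the $(G_i,L_i)$, and $\hat\theta-\theta=\Pn\psi+o_P(n^{-1/2})$ for a centred, square integrable $\psi(G,L)$. Estimates $\hat\psi_i$ satisfy $\Pn|\hat\psi-\psi|^2=o_P(1)$.
\end{itemize}

For the complete choice, this covers a known or suitably smooth parametric law of $G$ given $L$. It also covers the case without covariates, where $\theta=(2^{-k}E\phi_k)_k$ is estimated by a sample mean.

Define
\[
\Psi(t,h)=E\{Ze^{hX}R(t)\},\qquad a(t)=\partial_h\Psi\{t,H(t)\},\qquad \rho(t)=|a(t)|,\qquad \pi=\inf_{t\le1}\rho(t).
\]
We call $\rho(t)$ the \emph{strength} of the instrument at time $t$. It is governed by
\[
\Omega(t)=E\{XI(\tilde T^0>t)\mid G,L\}-E\{XI(\tilde T^0>t)\mid L\},
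\]
and the relevance condition that will turn out to be decisive is
\begin{equation}\tag{R}
P\{\Omega(t)\neq0\}>0\quad\mbox{for every }t\in[0,1].
\end{equation}
In words, $E(X\mid G,L,\tilde T^0>t)$ must depend on $G$ at each $t$. The direction and form of the dependence may change with $t$ and $L$.

\begin{prop}\label{p1}
For $t\in[0,1]$ and $j=1,2$,
\begin{equation}\label{mom}
\Psi\{t,H(t)\}=0,\qquad E\Big[Z\int_0^te^{HX}\{dN_j-RX\,dB_j\}\Big]=0 .
\end{equation}
If $Z$ is complete and $P(C\ge1\mid L)>0$ almost surely, then $\pi>0$ if and only if (R) holds.
\end{prop}

\noindent{\it Proof.} Let $S^0(t)=P(\tilde T^0>t\mid X,G,L)$. By \eqref{model} and (C),
\[
E\{e^{H(t)X}R(t)\mid X,G,L\}=P(C\ge t\mid L)S^0(t).
\]
Likewise, the integral in \eqref{mom} has conditional mean $\int_0^tP(C\ge s\mid L)S^0(s)\lambda_j^0(s)\,ds$. Averaged over $X$ given $(G,L)$, both expressions become functions of $L$ alone, which gives \eqref{mom}. The same calculation shows that $a(t)=E\{ZP(C\ge t\mid L)\Omega(t)\}$. Since $\Omega$ is continuous, $a$ is left-continuous, with right limits $E\{ZP(C>t\mid L)\Omega(t)\}$ for $t<1$. By completeness, each of these vectors vanishes exactly when $\Omega(t)=0$ almost surely. Compactness of $[0,1]$ gives the claim. $\Box$
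\bigskip

MV solve the second equation in \eqref{mom} forwards in time and insert the accumulated estimate of $B_1+B_2$ in the exponent. We instead track $H$ with the first equation, so that earlier errors are corrected at each step. Let $\hat\Psi(t,h)=\Pn\{\hat Ze^{hX}R(t)\}$ and $\hat a=\partial_h\hat\Psi$. For a vector $y$ put $y^\dagger=y/|y|^2$, with $0^\dagger=0$. Let $0=t_0<t_1<\dots<t_m=1$ list the observed times in $[0,1]$ together with the multiples of $1/n$. Starting from $\hat H(0)=h_0=0$, set
\begin{equation}\label{rec}
h_k=h_{k-1}-\ip{\hat a(t_k,h_{k-1})^\dagger}{\hat\Psi(t_k,h_{k-1})},\qquad \hat H(t)=h_k\ \mbox{ for }t\in(t_{k-1},t_k].
\end{equation}
With $\hat w(t)=\hat a\{t,\hat H(t)\}^\dagger$, the estimator is
\begin{equation}\label{est}
\hat B_j(t)=\int_0^t\big\langle\hat w(s),\Pn\{\hat Ze^{\hat H(s)X}dN_j(s)\}\big\rangle .
\end{equation}
Given $Z$, it has no tuning parameter, and it uses the instrument only through the inner products $\ip{\hat Z_i}{\hat Z_k}$.

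\section{Large sample properties}

Suppose that $\pi>0$ and put $w=a^\dagger$. With $\dot Z^*$ the adjoint of $\dot Z$, define
\begin{align}
A_j(t)&=\int_0^t\big\langle w,E\{ZXe^{HX}(dN_j-RX\,dB_j)\}\big\rangle,\nonumber\\
W_j(t)&=\int_0^twe^{HX}\{dN_j-R(X\,dB_j+dA_j)\},\label{inf}\\
\xi_j(t)&=\ip{Z}{W_j(t)}+\ip{E\{\dot Z^*W_j(t)\}}{\psi}.\nonumber
\end{align}
By \eqref{mom}, $\xi_j(t)$ has mean zero. Let $\Sigma_j(t)=E\xi_j(t)^2$. Obtain $\hat A_j,\hat W_j,\hat\xi_j$ by replacing $E,\theta,\psi,w,H,B_j$ in \eqref{inf} with $\Pn,\hat\theta,\hat\psi,\hat w,\hat H,\hat B_j$, and put $\hat\Sigma_j(t)=\Pn\hat\xi_j(t)^2$.

\subsection{A fixed distribution}

\begin{prop}\label{p2}
Assume (A) and $\pi>0$. Then
\[
\sup_{t\le1}|\hat B_j(t)-B_j(t)-\Pn\xi_j(t)|=o_P(n^{-1/2}),\qquad j=1,2.
\]
The process $n^{1/2}(\hat B-B)$ converges weakly to a centred Gaussian process whose $j$th component has variance $\Sigma_j(t)$, and $\sup_t|\hat\Sigma_j(t)-\Sigma_j(t)|=o_P(1)$.
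\end{prop}

MV take $Z=G-E(G\mid L)$ and require $\partial_h\Psi(t,h)$ to be bounded below by a positive constant for all $t$ and all $|h|\le M$, where $M>\max_j\sup_t|B_j(t)|$. Even a perfect instrument can violate this. Let $G$ be Bernoulli$(1/2)$ and $X=(1+G)/2$, with no covariates or censoring. Then
\[
\partial_h\Psi(t,h)=\tfrac14P(\tilde T^0>t)\big(e^d-\tfrac12e^{d/2}\big),\qquad d=h-H(t),
\]
so their condition fails if $B_2=0$ and $B_1(1)\ge\log2$, although $\pi>0$. With a complete $Z$ and $P(C\ge1\mid L)>0$, the only relevance that Proposition \ref{p2} needs is (R). No method can do with less.

\begin{prop}\label{p3}
Let $P$ be a law under which $\lambda_j$ and $\lambda_j^0$, $j=1,2$, are bounded and bounded away from zero on $[0,1]$, and under which (R) fails. There is a family of laws that contains $P$, satisfies \eqref{model} and (C), and shares with $P$ the function $\Omega$ and the distribution of $(T,X,G,L)$, with the following property. For every estimator of $B_j(1)$ and every positive sequence $s_n=o(n^{-1/3})$, there is a fixed member of the family at which the error is not $O_P(s_n)$.

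If $\Omega(t)=0$ almost surely for a set of $t$ of positive measure, then $B_j(1)$ is not identified.
\end{prop}

\subsection{Weak instruments}

Now let the law depend on $n$; we suppress this in the notation. Besides the strength we need the overall size of the association between the instrument and the other data. Let $\gamma>0$ be such that, for all measurable $f$ with $|f|\le1$, all $0\le s\le t\le1$ and $j=0,1,2$,
\begin{equation}\tag{D}
|E\{Zf(X)R(t)\}|\le\gamma,\qquad |E\{Zf(X)I(s\le T<t,\delta=j)\}|\le\gamma(t-s).
\end{equation}
If the event and censoring hazards are at most $K$ on $[0,1)$, then (D) holds with $\gamma=\max(1,K)$. None of our procedures uses the value of $\gamma$ or $\rho$. The constants in the next two conditions do not depend on $n$.

\begin{itemize}
\item[(W)] We have $\lambda_j\le K$ and $|\beta_j|\le K$. Condition (A) holds with uniform bounds, with $\psi$ bounded, and with both remainders of order $O_P(n^{-1})$.
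\item[(N)] For some $c>0$, $\lambda_j\ge c$ and $E\{\ip{Z}{a(t)}^2R(t)\}\ge c\rho(t)^2$ for all $t$.
\end{itemize}

For scalar $Z$, the last inequality just says that $E\{Z^2R(1)\}\ge c$.

\begin{prop}\label{p4}
Assume (D), (W) and $n\pi^4/\gamma^2\to\infty$. Then
\begin{equation}\label{rate}
\sup_{t\le1}|\hat B_j(t)-B_j(t)|=O_P\Big(\frac{\gamma}{n^{1/2}}\int_0^1\frac{dt}{\rho(t)^2}\Big)=o_P(1).
\end{equation}
Assume also (N), and either that $X$ takes only two values or that $n\pi^6/\gamma^4\to\infty$. Then, for each fixed $t\in(0,1]$,
\begin{equation}\label{clt}
\frac{n^{1/2}\{\hat B_j(t)-B_j(t)\}}{\Sigma_j(t)^{1/2}}\to N(0,1)\ \mbox{ in distribution},\qquad \frac{\hat\Sigma_j(t)}{\Sigma_j(t)}\to1\ \mbox{ in probability}.
\end{equation}
\end{prop}

Proposition \ref{p6} shows that both thresholds are sharp. The square of $\rho$ in \eqref{rate} has a simple origin. The error in $\hat H(t)$ has order $n^{-1/2}/\rho(t)$. It enters the equation for cause $j$ with a coefficient of order $\gamma$, and solving that equation divides by $\rho(t)$ again.

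When all association with the instrument shrinks at a common rate, $\gamma$ is of order $\pi$ and both thresholds reduce to $n\pi^2\to\infty$. A first stage can also be weak through cancellation, as when the instrument raises the exposure in one latent group and lowers it in another. If these groups tend to fail from different causes, $\gamma$ stays of order one, and the thresholds are $n\pi^4\to\infty$ and $n\pi^6\to\infty$.

\section{Confidence bands and optimality}

\subsection{Inference without a relevance condition}

Suppose that $|\beta_j|\le K$ for a known $K$. Let $\mathcal B$ be the set of pairs $b=(b_1,b_2)$ of $K$-Lipschitz functions vanishing at $0$. For $b\in\mathcal B$ put $h=b_1+b_2$ and
\[
Y_0(t;b)=e^{h(t)X}R(t),\qquad Y_j(t;b)=\int_0^te^{hX}\{dN_j-RX\,db_j\},\quad j=1,2 .
\]
Let $q_0$ satisfy $P(\max_i|\hat Z_i-Z_i|>q_0n^{-1/2})\le\alpha/2$; when $\theta$ is known, take $q_0=0$. With $q=(1+K)e^{2K}[20+q_0+\{2\log(2/\alpha)\}^{1/2}]$, define
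\[
\mathcal C_n=\Big\{b\in\mathcal B:\ \max_{j=0,1,2}\,\sup_{t\le1}|\Pn\hat ZY_j(t;b)|\le qn^{-1/2}\Big\}.
\]
The envelopes of $\mathcal C_n$ form a simultaneous band. Its width is described by
\[
r_n(\rho)=\int_0^1\min\Big\{1,\frac{\gamma}{n^{1/2}\rho(t)^2}\Big\}dt .
\]

\begin{prop}\label{p5}
For every $n$ there is an event of probability at least $1-\alpha$ on which $B\in\mathcal C_n$. If (D) holds, then on the same event every $b\in\mathcal C_n$ satisfies the following bounds, with $c$ depending only on $K$, $q_0$ and $\alpha$.
\begin{itemize}
\item[(a)] If $X$ takes two values, then
\[
\max_j\sup_t|b_j(t)-B_j(t)|\le c\,r_n(\rho),\qquad \sup_t\rho(t)|h(t)-H(t)|\le c\,n^{-1/2}.
\]
\item[(b)] For any exposure, $\max_j\sup_t|b_j(t)-B_j(t)|\le c\{r_n(\rho)+1-\tau_n\}$, where $\tau_n$ is the first $t$ with $n^{1/2}\rho(t)^2\le c\gamma$, and $\tau_n=1$ if there is none.
\end{itemize}
\end{prop}

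Any element of $\mathcal C_n$ is thus an estimator with these error bounds. The strength may vanish on an arbitrary set. For a fixed law and a binary exposure, the band shrinks as soon as $\rho>0$ almost everywhere.

\subsection{Lower bounds}

The lower bounds already hold in the simplest design. For $0<\gamma\le1$, let $\mathcal P_3$ consist of the laws that satisfy \eqref{model} and (D) and have the following features: $G$ is Bernoulli$(1/2)$ and $Z=2G-1$; there are no covariates and $C=1$; $X\in\{-1,0,1\}$; and $1/3\le\lambda_j\le3$ and $|\beta_j|\le1/3$. Let $\mathcal P_2$ be the subclass with $X\in\{0,1\}$. These laws satisfy (W) and (N).

\begin{prop}\label{p6}
There are absolute constants $c_0,c>0$ for which the following hold. In (a) and (b), $\rho_*:[0,1]\to[0,c_0\gamma]$ is any function with Lipschitz constant at most $c_0\gamma$.
\begin{itemize}
\item[(a)] For every estimator of $B_1(1)$, there is a law in $\mathcal P_2$ with $\rho\ge\rho_*$ under which, with probability at least $2/5$, the error is at least
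\[
c\int_0^1t\,\min\Big\{1,\frac{\gamma}{n^{1/2}\rho_*(t)^2}\Big\}dt .
\]
\item[(b)] Suppose that $n^{1/2}\rho_*(s)^2\le cs^2\gamma$ for some $s\in(0,1)$. For every interval for $B_1(1)$ with coverage $1-\alpha$ throughout $\mathcal P_3$, there is a law in $\mathcal P_3$ with $\rho\ge\rho_*$ under which its length is at least $c(1-s)$ with probability at least $0.9-2\alpha$.
\item[(c)] Let $\gamma=\gamma_n$ and $\pi_n$ satisfy $n\pi_n^4/\gamma_n^2\to\infty$ and $n\pi_n^6/\gamma_n^4=O(1)$. There are two sequences of laws in $\mathcal P_3$, with $\pi_n\le\rho\le4\pi_n$ for large $n$, such that no estimator of $B_1(1)$ has the normal limit in \eqref{clt} along both.
\end{itemize}
\end{prop}

Under (D) and $|\beta_j|\le K$, both $\rho$ and its Lipschitz constant are at most a multiple of $\gamma$. The restriction on $\rho_*$ therefore concerns only constants. If $\rho_*$ is non-increasing on an initial interval $[0,s_0]$, Chebyshev's integral inequality shows that the integral in (a) is at least $s_0r_n(\rho_*)/2$. For all such profiles, the rates in \eqref{rate} and Proposition \ref{p5}(a) are minimax. Part (b) shows that the extra term in Proposition \ref{p5}(b) cannot be dropped.

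A constant profile $\rho_*=\pi$ gives the lower bound $\min\{1,\gamma/(n^{1/2}\pi^2)\}$, up to a constant. Hence $n\pi^4/\gamma^2\to\infty$ is necessary for consistency over the class. For example, take a binary exposure, $\gamma=1$ and $\rho$ of order $n^{-1/4}$. The first-stage $F$ statistic is then of order $n^{1/2}$, and $H$ is estimated at rate $n^{-1/4}$. Yet neither $B_1(1)$ nor $B_2(1)$ can be estimated consistently over this class.

\section{Concluding remarks}

The association between instrument and exposure at baseline does not determine what an IV analysis of competing risks can achieve. What counts is the strength $\rho(t)$ throughout follow-up, and its size relative to $\gamma$. A plot of $|\hat a\{t,\hat H(t)\}|$ is therefore a useful companion to the estimates.

The contrast between binary and other exposures comes from the curvature of $\Psi$ in $h$. That such estimating equations may have several roots is known (Burgess et al., 2014). In Proposition \ref{p6}(b), two roots nearly meet and the data cannot tell which one to follow. In part (c), the linear term of the target largely cancels and the quadratic term takes over, a form of the first-order degeneracy studied by Chen and Fang (2019).

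Our optimality statements concern relevance conditions and rates; we do not claim that $\Sigma_j$ is the smallest possible variance. We have retained a bounded exposure, condition (C) and a correct model for centring the instrument. For a non-binary $G$ with covariates, a complete $Z$ needs more than a model for $E(G\mid L)$. The upper and lower bounds in Section 4 need not match when the instrument is weak only near time zero. Finally, the radius $q$ is conservative, and we have not studied the procedures numerically.

\section*{Appendix: Large sample properties and lower bounds}

\head{Preliminaries}
Write $\epsilon=n^{-1/2}$, and write $\lesssim$ for inequality up to a constant that does not depend on $n$ or on the running time variable.

\begin{lemma}\label{l1}
If $V$ is a square integrable, Hilbert space valued function of one observation, then $E\sup_t|(\Pn-E)VI(T\le t)|\le4\epsilon(E|V|^2)^{1/2}$. The same holds with $I(T\ge t)$.
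\end{lemma}

\noindent{\it Proof.} Symmetrisation with random signs costs a factor $2$ (van der Vaart and Wellner, 1996, Lemma 2.3.1). Given the data, order the observations by $T_i$. The signed partial sums form a martingale, and Doob's $L^2$ inequality costs another factor $2$. $\Box$
\medskip

Expanding $e^{hX}$ in its power series and using Lemma \ref{l1} and (A), we obtain for fixed $M$
\begin{equation}\label{unif}
\max_{l\le2}\ \sup_{t\le 1,\,|h|\le M}|\partial_h^l(\hat\Psi-\Psi)(t,h)|=O_P(\epsilon).
\end{equation}
If $X\in\{x_0,x_1\}$, the first equation in \eqref{mom} gives
\begin{equation}\label{two}
\Psi\{t,H(t)+d\}=a(t)\,\frac{e^{dx_1}-e^{dx_0}}{x_1-x_0}.
\end{equation}
Under (D) and $|\beta_j|\le K$, we have $|\partial^l_h\Psi|\lesssim\gamma$ for bounded $h$, and $a$ has Lipschitz constant $\lesssim\gamma$. In particular $\rho\lesssim\gamma$.

We also use the identity $|y^\dagger-z^\dagger|=|y-z|/(|y||z|)$. Finally, if two laws have divergence $\chi^2$, their $n$-fold products have divergence $(1+\chi^2)^n-1$. The products are therefore close in total variation when $n\chi^2$ is small.

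\head{Consistency and asymptotic normality: Propositions \ref{p2} and \ref{p4}}
We treat the two settings together, and call them the fixed and the weak case. Let $M=1+\sup|H|$ and
\[
\bar\rho(s)=\max_{l=1,2}\sup_{|h|\le M}|\partial_h^l\Psi(s,h)|,\qquad \eta=\epsilon\sup_s\frac{\bar\rho(s)}{\rho(s)^2}.
\]
Then $\epsilon\lesssim\epsilon/\rho\le\eta$. In the fixed case $\eta\lesssim\epsilon$. In the weak case $\eta\lesssim\epsilon\gamma/\pi^2\to0$. If moreover $X$ takes two values, then \eqref{two} gives $\bar\rho\lesssim\rho$, and hence $\eta\lesssim\epsilon/\pi$.

Use the filtration generated by all baseline variables and the event and censoring histories. The processes $M_{ij}=N_{ij}-\int R_i\lambda_{ij}\,ds$ are orthogonal martingales. Each $\hat Z_i$ is known at time zero. The processes $\hat H$ and $\hat w$ are predictable, because $R_i(s)=I(T_i>t_{k-1})$ on $(t_{k-1},t_k]$.

Fix $x\ge1$. Let $J(s)$ indicate that $|\hat\theta-\theta|\le x\epsilon$ and that, for all $u\le s$, the deviations in \eqref{unif} at time $u$ and $\max_j|(\Pn-E)N_j(u-)|$ are at most $x\epsilon$. Then $J$ is predictable, and $\liminf_nP\{J(1)=1\}\to1$ as $x\to\infty$. We may therefore work on $\{J(1)=1\}$, insert $J$ in integrands when taking expectations, and let constants depend on $x$.

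\medskip\noindent{\it Step 1: the recursion.} Put $\Delta=\hat H-H$ and $U(s)=\hat\Psi\{s,H(s)\}$. Where $J=1$ we have $|U|\le x\epsilon$, and we claim that for large $n$
\begin{equation}\label{track}
|\Delta|\le2x\epsilon/\rho,\qquad |\Delta+\ip wU|\lesssim\eta\epsilon/\rho,\qquad |\hat w-w|\lesssim\eta/\rho .
\end{equation}

Let $s\in(t_{k-1},t_k]$ with $J(s)=1$. We first check that $\rho(s)\lesssim\rho(t_{k-1})$ and $|H(s)-H(t_{k-1})|\lesssim\epsilon$. In the weak case this follows from Lipschitz continuity, since $s-t_{k-1}\le1/n$ and $\gamma/n=o(\pi)$. In the fixed case $\rho$ is bounded above and below. Also \eqref{mom} gives $a\beta_j=E(Ze^{HX}R\lambda_j)$, so $|\beta_j|\lesssim E(R\lambda_j)$. The integral of $E(R\lambda_j)$ over $(t_{k-1},s)$ is at most $2x\epsilon$, because no event is observed there.

Assume inductively the first bound in \eqref{track} at $t_{k-1}$; it is trivial at $t_0$. Then $d=h_{k-1}-H(s)$ satisfies $|d|\lesssim\epsilon/\rho(s)$. With $\bar a=\hat a(s,h_{k-1})$ we have $|\bar a-a|\lesssim\epsilon+\bar\rho|d|\lesssim\eta\rho$, and so $|\bar a^\dagger-w|\lesssim\eta/\rho$. Taylor's formula gives $\hat\Psi(s,h_{k-1})=U+\bar ad+O(\bar\rho d^2)$. By \eqref{rec},
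\[
\Delta(s)=-\ip{\bar a^\dagger}{U}+O(\bar\rho d^2/\rho)=-\ip wU+O(\eta\epsilon/\rho).
\]
The constants do not depend on $k$, and $\eta\to0$, so this closes the induction. The bound for $\hat w$ follows in the same way as that for $\bar a^\dagger$.

\medskip\noindent{\it Step 2: linearisation.} Fix $j$ and $t\in(0,1]$, and let $\|\cdot\|$ denote the supremum over $[0,t]$. Put
\[
\Phi(s,h)=E\{Ze^{hX}R(s)\lambda_j^0(s)\},\qquad \hat\Phi(s,h)=\Pn\{\hat Ze^{hX}R(s)\lambda_j^0(s)\}.
\]
For almost all $s$ we have $\Phi(s,H)=0$ and $A_j'=\ip w{\partial_h\Phi(s,H)}$. Define
\begin{gather*}
\varphi(s)=\rho|\beta_j|+\max_{l\le2}\sup_{|h|\le M}|\partial_h^l\Phi|,\qquad \zeta(s)=\max_{l\le1}\sup_{|h|\le M}|\partial_h^l(\hat\Phi-\Phi)|,\\
\bar W=\int_0^t\frac{dN_j}{\rho}+\int_0^t\frac{\varphi}{\rho^2}\,ds,\qquad Q_0=\epsilon(E\bar W^2)^{1/2},\qquad Q=Q_0+\int_0^t\frac\zeta\rho\,ds .
\end{gather*}
The total variation of $W_j$ on $[0,t]$ is $\lesssim\bar W$. The function $D=\zeta/\rho+\epsilon\varphi/\rho^2$ satisfies $\int_0^tD\,ds\le Q$. By Doob's inequality, for predictable $V_i$ with $|V_i|\le1/\rho$,
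\begin{equation}\label{doob}
E\Big\|n^{-1}\sum_i\int V_i\,dM_{ij}\Big\|^2\le4\epsilon^2\int_0^t\frac{E(R\lambda_j)}{\rho^2}\,ds\le4Q_0^2 .
\end{equation}

Since $dN_j=dM_j+R(\lambda_j^0+\beta_jX)\,ds$ and $\ip{\hat w}{\hat a(s,\hat H)}=1$,
\begin{align}
d(\hat B_j-B_j)&=\ip{\hat w}{\Pn\hat Ze^{\hat HX}dM_j}+\ip{\hat w}{\hat\Phi(s,\hat H)}\,ds,\label{dB}\\
\Pn\ip{\hat Z}{dW_j}&=\ip{w}{\Pn\hat Ze^{HX}dM_j}+\{\ip w{\hat\Phi(s,H)}-A_j'\ip wU\}\,ds .\nonumber
\end{align}
By \eqref{track}, $|\hat we^{\hat HX}-we^{HX}|\lesssim\eta/\rho$. The martingale parts therefore differ by $O_P(\eta Q_0)$. Next,
\[
\hat\Phi(s,\hat H)=\hat\Phi(s,H)+\partial_h\Phi(s,H)\Delta+O(\zeta|\Delta|+\varphi\Delta^2),
\]
and in particular $|\hat\Phi(s,\hat H)|\lesssim\rho D$. The two drifts thus differ by
\[
\ip{\hat w-w}{\hat\Phi(s,\hat H)}+A_j'(\Delta+\ip wU)+O\{(\zeta|\Delta|+\varphi\Delta^2)/\rho\}=O(\eta D).
\]
We conclude that
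\begin{equation}\label{E1}
\|\hat B_j-B_j-\Pn\ip{\hat Z}{W_j}\|=O_P(\eta Q).
\end{equation}

\medskip\noindent{\it Step 3: the estimated influence function.} For each subject,
\begin{align*}
\hat W_j-W_j={}&\int(\hat we^{\hat HX}-we^{HX})\{dN_j-R(X\,dB_j+dA_j)\}\\
&-\int\hat we^{\hat HX}R\{X\,d(\hat B_j-B_j)+d(\hat A_j-A_j)\}.
\end{align*}
The first integral is $O(\eta\bar W)$. In the second, use \eqref{dB} and
\begin{align*}
d(\hat A_j-A_j)={}&\ip{\hat w}{\Pn\hat ZXe^{\hat HX}dM_j}+\{\ip{\hat w}{\partial_h\hat\Phi(s,\hat H)}-A_j'\}\,ds\\
&-\ip{\hat w}{\partial_h^2\hat\Psi(s,\hat H)}\,d(\hat B_j-B_j).
\end{align*}
The term in braces is $O\{(\zeta+\eta\varphi)/\rho\}$, the last inner product is $O(\bar\rho/\rho)$, and the drift in \eqref{dB} is $O(D)$. Recall that $1/\rho\le\bar\rho/\rho^2\le\eta/\epsilon$. The second integral therefore has drift $O(\eta D/\epsilon)$. Its martingale part has the form in \eqref{doob}, with integrands $O\{\eta/(\epsilon\rho)\}$. Averaging over subjects gives
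\begin{equation}\label{E2}
(\Pn\|\hat W_j-W_j\|^2)^{1/2}=O_P(\eta Q/\epsilon).
\end{equation}

Apply Lemma \ref{l1} to the jump part of $W_j$, and integrate pointwise standard deviations for its absolutely continuous part. This shows that $\|\Pn\ip Z{W_j}\|$ and $\|(\Pn-E)\dot Z^*W_j\|$ are $O_P(Q_0)$. Since $\|E\dot Z^*W_j\|\lesssim Q_0/\epsilon$, also $\|\Pn\xi_j\|=O_P(Q_0)$. By (A), $\hat Z-Z=\dot Z(\hat\theta-\theta)+O(\epsilon^2)$ and $\dot Z(\hat\theta)-\dot Z=O(\epsilon)$, uniformly over subjects. As $\epsilon\lesssim\eta$, \eqref{E1} and \eqref{E2} yield
\begin{align}
\|\hat B_j-B_j-\Pn\xi_j\|&=O_P\{\eta Q+(Q_0/\epsilon)|\hat\theta-\theta-\Pn\psi|\},\label{F1}\\
(\Pn\|\hat\xi_j-\xi_j\|^2)^{1/2}&=O_P\{\eta Q/\epsilon+(Q_0/\epsilon)(\Pn|\hat\psi-\psi|^2)^{1/2}\}.\label{F2}
\end{align}

\medskip\noindent{\it Step 4: the fixed case.} Take $t=1$. The function $E(R\lambda_j^0)\le E(R\lambda_j)+|\beta_j|$ is integrable, so $\varphi$ is integrable and $Q_0\lesssim\epsilon$. By the power series expansion and the law of large numbers in $L^1$, $E\{J(s)\zeta(s)\}\to0$ for almost all $s$. This expectation is at most a multiple of $E(R\lambda^0_j)$, so $Q=o_P(1)$ by dominated convergence. Hence \eqref{F1} is $o_P(\epsilon)$ and \eqref{F2} is $o_P(1)$.

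The process $\xi_j$ has square integrable total variation. It is thus a difference of two non-decreasing processes $V$ with $V(0)=0$ and $EV(1)^2<\infty$. For these,
\[
E\{V(t)-V(s)\}^2\le E[V(1)\{V(t)-V(s)\}],\qquad s\le t,
\]
so their $L^2$ bracketing numbers are polynomial. Hence $\{\xi_j(t)\}$ is a Donsker class and $\{\xi_j(t)^2\}$ is Glivenko--Cantelli (van der Vaart and Wellner, 1996, Theorem 2.5.6 and Lemma 2.10.14). Proposition \ref{p2} follows.

\medskip\noindent{\it Step 5: the weak case.} Let $\nu^2=\int_0^t\rho^{-2}ds$, so that $1/\gamma\lesssim\nu\le1/\pi$. Conditions (D) and (W) give $\varphi\lesssim\gamma$ and $E\{J(s)\zeta(s)\}\lesssim\epsilon$. Hence $Q_0\lesssim\epsilon\gamma\nu^2$ and $Q=O_P(\epsilon\gamma\nu^2)$. With $t=1$, \eqref{F1} and $\|\Pn\xi_j\|=O_P(Q_0)$ prove \eqref{rate}.

Now assume (N). Given $T$, $I(\delta\ne0)$ and $(X,G,L)$, only the cause is random. Therefore
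\[
\Sigma_j(t)\ge E\int_0^t\ip Zw^2e^{2HX}R\,\frac{\lambda_1\lambda_2}{\lambda_1+\lambda_2}\,ds\gtrsim\nu^2 .
\]
Divide \eqref{F1} by $\epsilon\Sigma_j(t)^{1/2}$ and \eqref{F2} by $\Sigma_j(t)^{1/2}$. Both become $O_P(\eta\gamma/\pi)$. This is $O_P(\epsilon\gamma/\pi^2)$ for a two-valued exposure and $O_P(\epsilon\gamma^2/\pi^3)$ in general, so it is $o_P(1)$ under either hypothesis.

Finally, $|\xi_j(t)|\lesssim1/\pi+\gamma\nu^2$, which gives the deterministic bound
\[
\frac{|\xi_j(t)|}{\{n\Sigma_j(t)\}^{1/2}}\lesssim\frac{\epsilon\gamma}{\pi}\to0 .
\]
This implies Lindeberg's condition. By Chebyshev's inequality it also implies $\Pn\xi_j(t)^2/\Sigma_j(t)\to1$ in probability. This proves \eqref{clt}. $\Box$

\head{Necessity of (R): Proposition \ref{p3}}
Let $c>0$ be such that $\lambda_j,\lambda_j^0\ge6c$. Put $\omega(t)=\Omega(t)/P(\tilde T^0>t\mid L)$, so that $|\omega|\le2$. For $u$ in $\mathcal U=\{u\in L^1[0,1]:|u|\le c\}$, define $P_u$ by changing the hazards on $[0,1]$ to
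\[
\lambda_j^u=\lambda_j\pm u\omega,\qquad \lambda_j^{0,u}=\lambda_j^0\pm u(\omega-X),\qquad \beta_j^u=\beta_j\pm u,
\]
with the upper sign for $j=1$. Everything else is left unchanged. All hazards remain at least $3c$ and their sums over causes do not change. Hence $\Omega$ and the law of $(T,X,G,L)$ are preserved. The density of $(\tilde T^0,\delta^0)$ given $(G,L)$ changes by
\[
\pm u\,E\{S^0(t)(\omega-X)\mid G,L\}=\mp u\,E\{XI(\tilde T^0>t)\mid L\},
\]
which is free of $G$. So $P_u$ satisfies \eqref{model} and (C).

The observed laws differ only in the conditional probability of the cause. Therefore
\begin{equation}\label{chi}
\chi^2(P_{u'},P_u)=E\int_0^1R\,(u'-u)^2\omega^2\Big(\frac1{\lambda_1^u}+\frac1{\lambda_2^u}\Big)dt\lesssim\int_0^1(u'-u)^2E\Omega(t)^2\,dt .
\end{equation}
Taking $u=0$ and $u'=cI\{E\Omega(t)^2=0\}$ proves the statement on identification.

Now let $\Omega(t^*)=0$ almost surely. Since the hazards are bounded, $|\Omega(t)|\lesssim|t-t^*|$. Suppose that an estimator $\check B_n$ has error $O_P(s_n)$ under every $P_u$. Then the sets
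\[
\mathcal U_k=\big\{u:\ P_u^n\{|\check B_n-B_j^u(1)|\le ks_n\}\ge3/4\mbox{ for all }n\ge k\big\}
\]
cover the complete metric space $\mathcal U$. They are closed, because $B_j^u(1)$ is continuous in $u$ and, by \eqref{chi}, $P_u^n$ is continuous in total variation. By Baire's theorem, some $\mathcal U_k$ has an interior point $u$. Shrinking $u$ slightly, we may assume $|u|\le c-c'$ for some $c'>0$.

Let $u_n=u+c'1_{I_n}$, where $I_n\subset[0,1]$ is an interval of length $c''n^{-1/3}$ containing $t^*$. Then $u_n\in\mathcal U_k$ for large $n$. By \eqref{chi}, $P_{u_n}^n$ and $P_u^n$ are within $1/4$ in total variation when $c''$ is small. Their targets differ by $c'c''n^{-1/3}$, which exceeds $2ks_n$ for large $n$. We obtain two disjoint events with $P_u^n$-probabilities at least $3/4$ and $1/2$, a contradiction. $\Box$

\head{The confidence band: Proposition \ref{p5}}
Put $\Lambda=(1+K)e^{2K}$, so that $|Y_j|\le\Lambda$. Let $m_j(t;b)=E\{ZY_j(t;b)\}$ and
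\[
\Xi=\sup_{b,j,t}|(\Pn-E)ZY_j(t;b)|.
\]
Expand $e^{hX}=\sum_kh^kX^k/k!$. The supremum and the total variation of $h^k$ are each at most $(2K)^k$. By Lemma \ref{l1}, $Y_0$ contributes at most $4e^{2K}\epsilon$ to $E\Xi$, and each $db_j$ integral at most $4Ke^{2K}\epsilon$. After integration by parts, each $dN_j$ integral contributes at most $8e^{2K}\epsilon$. Thus $E\Xi\le20\Lambda\epsilon$.

Changing one observation changes $\Xi$ by at most $2\Lambda/n$. The bounded differences inequality (McDiarmid, 1989) gives $P(\Xi>E\Xi+y)\le\exp\{-ny^2/(2\Lambda^2)\}$. With probability at least $1-\alpha$, therefore,
\[
\sup_{b,j,t}|\Pn\hat ZY_j(t;b)-m_j(t;b)|\le q\epsilon .
\]
On this event $B\in\mathcal C_n$, by \eqref{mom}. Moreover, every $b\in\mathcal C_n$ has $|m_j(t;b)|\le\epsilon'$ for all $j$ and $t$, where $\epsilon'=2q\epsilon$. Fix such a $b$, assume (D), and put $\Delta=h-H$.

We first bound $\Delta$. If $X$ takes two values, \eqref{two} and the mean value theorem give $\rho|\Delta|\le e^{4K}\epsilon'$ on $[0,1]$; set $\tau=1$ in this case. In general, put $\gamma'=e^{2K}\gamma$. Taylor's formula for $m_0$ gives
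\[
\rho|\Delta|\le\epsilon'+\gamma'\Delta^2/2 .
\]
Let $\tau$ be the first time at which $\rho^2\le2\gamma'\epsilon'$, or $1$ if there is none. Before $\tau$, the inequality excludes $|\Delta|=\rho/\gamma'$. Since $\Delta(0)=0$, continuity gives $|\Delta|<\rho/\gamma'$, and then $\rho|\Delta|\le2\epsilon'$. In both cases, $\rho|\Delta|\lesssim\epsilon'$ on $[0,\tau)$.

For $j=1,2$, subtracting $m_j(t;B)=0$ gives
\[
m_j(t;b)=\int_0^ta\,d(B_j-b_j)+E\Big[Z\int_0^t(e^{hX}-e^{HX})\{dN_j-RX\,db_j\}\Big].
\]
By the power series expansion and (D), the last term equals $\int_0^te_j(s)\,ds$ with $|e_j|\le\Lambda\gamma|\Delta|$. Let $v=a/\max(\rho^2,\gamma\epsilon')$ and $\kappa=\min(1,\gamma\epsilon'/\rho^2)$. Then
\[
B_j(t)-b_j(t)=\int_0^t(1-\ip va)\,d(B_j-b_j)+\int_0^t\ip v{dm_j}-\int_0^t\ip v{e_j}\,ds .
\]
We have $0\le1-\ip va\le\kappa$, so the first term is at most $2K\int_0^1\kappa$ in absolute value. Since $|a|+|a'|\lesssim\gamma$, we have $\epsilon'(|v|+|v'|)\lesssim\kappa$. Integration by parts and $\sup|v|\le\int_0^1(|v|+|v'|)$ then bound the second term by a multiple of $\int_0^1\kappa$. On $[0,\tau)$, the last integrand is $O(\kappa)$ because $\rho|\Delta|\lesssim\epsilon'$.

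Finally, $\int_0^1\kappa\le2q\,r_n(\rho)$, and after $\tau$ the error can grow by at most $2K(1-\tau)$. $\Box$

\head{Lower bounds: Proposition \ref{p6}}
Put $g=\gamma/150$ and $c_0=1/3000$. Let $\mathcal X$ be $\{0,1\}$ or $\{-1,0,1\}$. Take functions $F_x$ and $f_{xj}$ on $[0,1]$, for $x\in\mathcal X$ and $j=1,2$, that are bounded by $3g$ in absolute value, with $F_x$ Lipschitz and
\[
F_x'=-(f_{x1}+f_{x2}),\qquad \sum_xF_x(0)=0 .
\]
Define a law by
\begin{align*}
P(X=x,\tilde T\in dt,\tilde\delta=j\mid Z=\pm1)&=\{e^{-2t}/|\mathcal X|\pm f_{xj}(t)\}\,dt,\\
P(X=x,\tilde T\ge t\mid Z=\pm1)&=e^{-2t}/|\mathcal X|\pm F_x(t).
\end{align*}
Since $3g<e^{-2}/6$, the densities are bounded below and the hazards lie in $[1/3,3]$. Also $E\{ZI(X=x)R\}=F_x$ and $E\{ZI(X=x)\,dN_j\}=f_{xj}\,dt$. Hence (D) holds, and $\Psi(t,h)=\sum_xF_x(t)e^{hx}$. Suppose that $|\beta_j|\le1/3$ and
\begin{equation}\label{check}
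\sum_xe^{H(t)x}\{f_{xj}(t)-xF_x(t)\beta_j(t)\}=0\quad\mbox{for almost all }t,\quad j=1,2 .
\end{equation}
Then the non-negative hazards $\lambda_j^0=\lambda_j-\beta_jX$ define a pair $(\tilde T^0,\delta^0)$ whose density given $Z$ is free of $Z$. After time $1$, let all hazards equal one. The resulting law belongs to $\mathcal P_{|\mathcal X|}$.

The sum over $j$ of the left side of \eqref{check} is $-d\Psi\{t,H(t)\}/dt$. If the functions $F_x,f_{xj}$ of two such laws differ by at most $y$, then $\chi^2\lesssim y^2$.

\medskip\noindent{\it Part (a).} Let $y=c_1\min(\epsilon,\gamma)$ with $c_1\le150^{-2}$, and let $v=\max\{\rho_*,(\gamma y)^{1/2}\}$. Then $y\le v\le g$ and $|v'|\le g$. The first law has
\[
F_1=-F_0=v,\qquad f_{11}=-f_{01}=g,\qquad f_{12}=-f_{02}=-g-v' .
\]
It satisfies \eqref{check} with $B=0$. For the second law, change $F_1$ to $\tilde F_1=v+yt$ and $f_{12}$ to $\tilde f_{12}=f_{12}-y$, and keep the rest, including $\tilde f_{11}=g$. Then \eqref{check} holds with
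\[
\beta_j=\frac{\tilde f_{1j}}{\tilde F_1}-\frac{f_{1j}}{v},\qquad H=\log\frac v{\tilde F_1},
\]
and $|\beta_j|\le2gy/v^2+y/v\le1/50$. Both laws have strength $v\ge\rho_*$. Under the second,
\[
|B_1(1)|=\int_0^1\frac{gyt}{v(v+yt)}\,dt\ge\frac1{300}\int_0^1t\min\Big(1,\frac{\gamma y}{\rho_*^2}\Big)dt\ge\frac{c_1}{300}\int_0^1t\min\Big(1,\frac{\gamma\epsilon}{\rho_*^2}\Big)dt .
\]
When $\gamma<\epsilon$, the last step uses $\rho_*\le\gamma$. For small $c_1$, the two product laws are within $1/10$ in total variation. Under one of them, any estimator errs by at least half the separation with probability at least $9/20$.

\medskip\noindent{\it Part (b).} If two product laws are within $1/10$ in total variation, a valid interval contains both targets with probability at least $0.9-2\alpha$ under either law. For $\gamma<\epsilon$, the two laws from (a) therefore suffice. Otherwise let $y=c_2s^2\epsilon/\gamma$ with $c_2\le1$, and put
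\[
\mu(t)=\tfrac1{10}\{(t-s)^2+y\}^{1/2},\qquad \tilde\mu(t)=\tfrac1{10}(s-t)(1+y/s^2)^{1/2}.
\]
Note that $\mu(0)=\tilde\mu(0)$. Define $F_x$ through
\[
\Psi(t,h)=g[\cosh\{h+\mu(0)\}-\cosh\mu(t)],
\]
and let $f_{xj}=-F_x'/2$. Then \eqref{check} holds with $B_1=B_2=\{\mu-\mu(0)\}/2$. The strength is
\[
g\sinh\mu(t)\ge c_0\gamma(|t-s|+y^{1/2})\ge\rho_*(t),
\]
provided that $c\le c_0^2c_2$. Define the second law with $\tilde\mu$ in place of $\mu$. The two values of $B_1(1)$ differ by at least $(1-s)/10$.

The function $\mu^2-\tilde\mu^2=y\{1-(t-s)^2/s^2\}/100$ and its derivative are $O(y/s^2)$. Since $\cosh\mu$ is a smooth function of $\mu^2$, the functions $F_x,f_{xj}$ of the two laws differ by $O(gy/s^2)=O(c_2\epsilon)$. Taking $c_2$ small completes the proof.

\medskip\noindent{\it Part (c).} Put $p=\pi_n/g$. The hypotheses imply $p\to0$. Let
\[
v(t)=p\{2+\sin(t/p)\},\qquad \ell(t)=\tfrac19\{2+\sin(t/p)\}^2\sin(t/p).
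\]
For $y\ge0$, define $F_x$ and $f_{x1}$ through
\[
\Psi(t,h)=g\{v(t)\sinh h+\cosh h-1-yt\},\qquad \sum_xf_{x1}(t)e^{hx}=g\ell(t)\sinh h,
\]
and let $f_{x2}=-F_x'-f_{x1}$. Let $P$ correspond to $y=0$, and $\tilde P$ to $y=z\epsilon/g$, where the constant $z$ is chosen below. Then $\chi^2(\tilde P,P)\le c_3z^2/n$. Here and below, $c_3,\dots,c_7$ are positive and free of $z$.

Under $P$ we have $B=0$, $a=gv$ and $A_1'=\ell/v$. Consequently
\[
|\xi_1(1)|\le\frac1{\pi_n}+\Big|\int_0^T\frac{\sin(t/p)}{9gp^2}\,dt\Big|\le\frac2{\pi_n},
\]
so that $\Sigma_1(1)\le4/\pi_n^2$.

For $\tilde P$, put $k=y/p^2=zg\epsilon/\pi_n^2$, which tends to zero, and $u=yt/v^2\le k$. Let $H(t)$ be the non-negative root of $\Psi(t,\cdot)$. Then $0\le H\le vu$, and expanding the equation gives $H/v=u-u^2/2+O(k^3)$. Equation \eqref{check} holds with $\beta_2=H'-\beta_1$ and
\[
\beta_1=\frac{\ell\sinh H}{v\cosh H+\sinh H}=\ell\Big\{u-\frac32u^2+O(k^3)\Big\}.
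\]
Also $H'=(y-v'\sinh H)/(v\cosh H+\sinh H)=O(k)$. For large $n$, therefore, $\tilde P\in\mathcal P_3$, and its strength $g(v\cosh H+\sinh H)$ lies in $[\pi_n,4\pi_n]$. Now
\[
\int_0^1\ell u\,dt=\frac k9\int_0^1t\sin(t/p)\,dt=O(kp),\qquad \int_0^1\ell u^2\,dt=\frac{k^2}9\int_0^1\frac{t^2\sin(t/p)}{\{2+\sin(t/p)\}^2}\,dt .
\]
The periodic function $\sin/(2+\sin)^2$ has negative mean. So the value of $B_1(1)$ under $\tilde P$ is
\[
\tilde b=\{c_4+o(1)\}k^2+O(kp).
\]
Since $n\pi_n^6/\gamma^4$ is bounded, $k/p=zg^2\epsilon/\pi_n^3\ge c_5z$. Moreover $kp=z\epsilon/\pi_n$. For large $z$ and then large $n$, it follows that $\tilde b\ge c_6z^2\epsilon/\pi_n$.

Suppose that an estimator $\check B_n$ has the normal limit in \eqref{clt} along $P$. Then $\limsup_nP^n(\check B_n\ge\tilde b)\le\exp(-c_7z^4)$. By the Cauchy--Schwarz inequality,
\[
\limsup_n\tilde P^n(\check B_n\ge\tilde b)\le\exp\{(c_3z^2-c_7z^4)/2\}.
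\]
Choose $z$ so that the right side is below $1/2$. A centred normal limit along $\tilde P$ would make this probability tend to $1/2$, so there is no such limit. $\Box$

\section*{References}
\begingroup\setlength{\parindent}{0pt}\setlength{\parskip}{6pt}

Anderson, T. W. and Rubin, H. (1949). Estimation of the parameters of a single equation in a complete system of stochastic equations. \textit{Annals of Mathematical Statistics} {\bf 20}, 46--63.

Brown, L. D. and Low, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. \textit{Annals of Statistics} {\bf 24}, 2524--2535.

Bu, Q., Su, W., Zhao, X. and Liu, Z. (2025). Semiparametric causal inference for right-censored outcomes with many weak invalid instruments. arXiv:2509.13176.

Burgess, S., Granell, R., Palmer, T. M., Sterne, J. A. C. and Didelez, V. (2014). Lack of identification in semiparametric instrumental variable models with binary outcomes. \textit{American Journal of Epidemiology} {\bf 180}, 111--119.

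Chen, Q. and Fang, Z. (2019). Inference on functionals under first order degeneracy. arXiv:1901.04861.

Clarke, P. S., Palmer, T. M. and Windmeijer, F. (2015). Estimating structural mean models with multiple instrumental variables using the generalised method of moments. \textit{Statistical Science} {\bf 30}, 96--117.

Dom\'inguez, M. A. and Lobato, I. N. (2004). Consistent estimation of models defined by conditional moment restrictions. \textit{Econometrica} {\bf 72}, 1601--1615.

Escanciano, J. C. (2018). A simple and robust estimator for linear regression models with strictly exogenous instruments. \textit{Econometrics Journal} {\bf 21}, 36--54.

Hern\'an, M. A. and Robins, J. M. (2006). Instruments for causal inference: an epidemiologist's dream? \textit{Epidemiology} {\bf 17}, 360--372.

Li, Y., Deng, Y. and Zhang, B. (2026). Cause-specific structural nested cumulative survival time models for competing risks, with application to the Antibody Mediated Prevention trials. arXiv:2611.11008.

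Low, M. G. (1997). On nonparametric confidence intervals. \textit{Annals of Statistics} {\bf 25}, 2547--2554.

Martinussen, T. and Vansteelandt, S. (2018). Instrumental variables estimation with competing risk data. arXiv:1801.01013.

Martinussen, T., Vansteelandt, S., Tchetgen Tchetgen, E. J. and Zucker, D. M. (2017). Instrumental variables estimation of exposure effects on a time-to-event endpoint using structural cumulative survival models. \textit{Biometrics} {\bf 73}, 1140--1149.

McDiarmid, C. (1989). On the method of bounded differences. In \textit{Surveys in Combinatorics}, 148--188. Cambridge University Press.

Richardson, A., Hudgens, M. G., Fine, J. and Brookhart, A. (2017). Nonparametric binary instrumental variable analysis of competing risks data. \textit{Biostatistics} {\bf 18}, 48--61.

Staiger, D. and Stock, J. H. (1997). Instrumental variables regression with weak instruments. \textit{Econometrica} {\bf 65}, 557--586.

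Stock, J. H. and Wright, J. H. (2000). GMM with weak identification. \textit{Econometrica} {\bf 68}, 1055--1096.

van der Vaart, A. W. and Wellner, J. A. (1996). \textit{Weak Convergence and Empirical Processes}. Springer, New York.

Ying, A. and Tchetgen Tchetgen, E. J. (2023). Structural cumulative survival models for estimation of treatment effects accounting for treatment switching in randomized experiments. \textit{Biometrics} {\bf 79}, 1597--1609. Preprint arXiv:2103.12206.

\endgroup
\end{document}
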